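\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\hH}{H}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\vR}{\mathbf R}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\vu}{\mathbf u}
\newcommand{\vd}{\mathbf d}
\newcommand{\vD}{\mathbf D}
\newcommand{\vX}{\mathbf X}
\newcommand{\vx}{\mathbf x}
\newcommand{\vDel}{\boldsymbol\Delta}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On Capacity Regions of Discrete Multiple Access Channels\\ with Arbitrary Delays}
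\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region of the asynchronous multiple access channel is characterized for any number of senders and any distribution of the delays. For delays of at most $\alpha n$, a case posed as an open problem by El Gamal and Kim, the region has a single letter form with a time sharing variable on the circle, and it can be computed to any accuracy. For two senders and each $0<\alpha<\frac12$ there is a channel with four-letter alphabets whose region has no characterization with finite auxiliary alphabets.
\end{abstract}

\section{Introduction}
By the theorem of Ahlswede \cite{Ahlswede} and Liao \cite{Liao}, the capacity region of a synchronous discrete memoryless multiple access channel is the convex hull of a set $C$. This set is the union, over independent inputs $X_1,\dots,X_K$, of the polytopes of non-negative rate vectors with
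\begin{equation}\label{polytope}
\sum_{k\in S}R_k\le \I(\vX_S\wedge Y|\vX_{S^c})\qquad\text{for all }S\subset\{1,\dots,K\}.
\end{equation}
The passage to the convex hull is by time sharing, which needs a common clock.

In an asynchronous multiple access channel (AMAC) the codewords are shifted by delays that the senders do not know. If these are $o(n)$, where $n$ is the blocklength, nothing is lost, as Cover, McEliece and Posner \cite{Cover} proved. If they are unrestricted, only $C$ remains, see Poltyrev \cite{Poltyrev}, Hui and Humblet \cite{Hui}, and Grant, Rimoldi, Urbanke and Whiting \cite{Grant}. El Gamal and Kim \cite{ElGamal} asked what happens when the delays range over $\{0,1,\dots,\alpha n\}$ with $0<\alpha<1$.

Farkas and K\'oi \cite{FK} set up a model with an arbitrary distribution of the delays, and proved a converse for it. They found the capacity region for even delays and, as their main result, for three senders of which exactly two are synchronized. They extended the latter result to any partition of the senders into synchronized groups \cite{FK2}. In these cases the delays are uniform on a subgroup, or the problem is reduced to such a case. The question of \cite{ElGamal} is not of this kind, and \cite{FK} leaves it open. Later work has dealt with error exponents \cite{CFK} and cognitive senders \cite{Yemini}.

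This paper gives a coding theorem for every delay system in the model of \cite{FK}. It leads to a single letter formula that contains the regions for synchronized groups and answers the question of \cite{ElGamal} in that model. The decoder may use neighbouring blocks, and their number may grow as the rates approach the boundary of the region. We show that this growth cannot be avoided in general.

The time sharing variable in the formula is uniform on a circle, and one would like to replace it by a variable with finitely many values. Our second main result is that this is impossible, and that no other finite-letter formula exists either: for an explicit channel the capacity region meets a hyperbola in a countably infinite set. The earlier non-existence results of Agarwal \cite{Agarwal} and Boche, Schaefer and Poor \cite{Boche} concern channels with memory and rest on uncomputability. Here the channel is memoryless and the region is computable. For notions of single letter characterization that allow unbounded alphabets see Li \cite{Li}.

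Section 2 recalls the model, and Section 3 proves the general coding theorem. The single letter formula is derived in Section 4 and applied to delays bounded by $\alpha n$ in Section 5. Section 6 contains the non-existence result.

The achievability proofs of \cite{FK} use rate splitting and successive decoding. Ours uses joint decoding in a window, as \cite{CFK} does for two senders with constant composition codes, together with a summation technique that \cite{FK} credits to Gray.

\section{The model of coding}
The model is that of \cite{FK}, whose results are quoted with the numbering of the arXiv version. Vectors are in boldface, $[K]=\{1,\dots,K\}$, $R(S)=\sum_{k\in S}R_k$, and logarithms are to the base $2$. The channel is a stochastic matrix $W:\mathcal X_1\times\dots\times\mathcal X_K\to\mathcal Y$ with finite alphabets, used without memory.

\begin{Def}
In a codebook system of blocklength $n$, sender $k$ has $\mathcal M_k$ codewords $(x_{k,0}(m),\dots,x_{k,n-1}(m))$ and rate $\frac1n\log\mathcal M_k$. The messages $M_{k,j}$, $k\in[K]$, $j\in\mathbb Z$, are independent, and $M_{k,j}$ is uniform on $[\mathcal M_k]$.
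\end{Def}

\begin{Def}
A delay system is a sequence of random vectors $\vD(n)\in\{0,\dots,n-1\}^K$, independent of the messages. If $\vD(n)=\vd$, then the block $(k,j)$ occupies the times
\[
B_{k,j}(\vd)=\{t\in\mathbb Z: jn\le t+d_k<(j+1)n\},
\]
and at such a time the input of sender $k$ is $x_{k,t+d_k-jn}(M_{k,j})$. The output at time $t$ is $Y_t$.
\end{Def}

We call $j$ the index of the block. Since $B_{k,j}(\vd)\subset((j-1)n,(j+1)n)$, the indices of overlapping blocks differ by at most $1$.

\begin{Exa}\label{exgroups}
In the partly asynchronous case the senders are divided into $r$ groups. The members of a group have a common delay, and the $r$ delays are independent and uniform on $\{0,\dots,n-1\}$.
\end{Exa}

\begin{Exa}\label{exalpha}
In the $\alpha$-bounded case, $0<\alpha<1$, the delays are independent and uniform on $\{0,\dots,\lfloor\alpha n\rfloor\}$.
\end{Exa}

\begin{Def}
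A decoder estimates $(M_{1,0},\dots,M_{K,0})$. An informed infinite decoder sees $\vd$ and all outputs. An uninformed $L$-block decoder sees only $Y_{-Ln},\dots,Y_{Ln}$. Let $P_e(\vd)$ be the probability of a wrong estimate given $\vD(n)=\vd$. The average error is $\EE P_e(\vD(n))$. The maximal error is the maximum of $P_e(\vd)$ over the possible values of $\vD(n)$, that is, those of positive probability.
\end{Def}

The two decoders and the two errors give four versions of the model.

\begin{Def}\label{defcap}
A vector $\vR\ge0$ is achievable if for each $\delta>0$ there is a sequence of coding/decoding systems with blocklengths tending to infinity, rates at least $R_k-\delta$, and error tending to $0$. For $L$-block decoders, $L$ is constant along the sequence but may depend on $\delta$. The achievable vectors form the capacity region.
\end{Def}

\begin{Rem}
In the cases solved in \cite{FK}, one value of $L$ serves for all $\delta$. Appendix B shows that this is false for general delay systems.
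\end{Rem}

\section{A general coding theorem}
For input distributions $\vq=(q_1,\dots,q_K)$, let $I_S(\vq)$ be the right side of (\ref{polytope}) with independent $X_k\sim q_k$. It is non-decreasing in $S$. It is concave in each $q_k$ separately, and linear in $q_k$ for $k\notin S$. Let $\TT=\mathbb R/\mathbb Z$, identified with $[0,1)$.

\begin{Def}
A profile is a tuple $\vp=(p_1,\dots,p_K)$, where $p_k$ is a measurable map from $\TT$ to the distributions on $\mathcal X_k$. Let $\Pi_n$ be the set of profiles that are constant on each cell $[\frac in,\frac{i+1}n)$. For $\vu\in\TT^K$ put
\[
F_S(\vp,\vu)=\int_\TT I_S\bigl(p_1(t+u_1),\dots,p_K(t+u_K)\bigr)\,dt,\qquad
\Lambda(\vR,\vp,\vu)=\max_{S\subset[K]}\bigl(R(S)-F_S(\vp,\vu)\bigr).
\]
The empty set is included, so $\Lambda\ge0$. Let $\cR(\vp,\vu)$ be the polytope of those $\vR\ge0$ for which $\Lambda(\vR,\vp,\vu)=0$.
\end{Def}

Thus $F_S(\vp,\vu)=\I(\vX_S\wedge Y|\vX_{S^c},Q)$, where $Q$ is uniform on $\TT$ and, given $Q$, the inputs are independent with $X_k\sim p_k(Q+u_k)$. It depends on $\vu$ only through the differences $u_k-u_l$.

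\begin{Thm}\label{general}
For any delay system and either type of decoder, $\vR\ge0$ is achievable with average error if and only if
\begin{equation}\label{criterion}
\liminf_{n\to\infty}\ \min_{\vp\in\Pi_n}\ \EE\,\Lambda\bigl(\vR,\vp,\vD(n)/n\bigr)=0.
\end{equation}
The same holds for maximal error, with the expectation replaced by the maximum over the possible values of $\vD(n)$.
\end{Thm}

The converse in \cite[Theorem 1]{FK} averages $F_S$ over the delays. We need it for each delay separately, and include the short proof.

\begin{lemma}\label{converse}
Consider a system of blocklength $n$ with rate vector $\vR'$ and an informed infinite decoder. Define $\vp\in\Pi_n$ by letting $p_k(i/n)$ be the distribution of $x_{k,i}(M_{k,0})$. Then for all $\vd$ and $S$
\[
(1-P_e(\vd))R'(S)\le F_S(\vp,\vd/n)+\tfrac1n .
\]
\end{lemma}
\emph{Proof:}
Fix $\vd$. Let $\mathbf M$ consist of the messages $M_{k,j}$ with $k\in S$ and $1\le j\le N$, let $\mathbf M'$ consist of all other messages, and let $\mathbf Y$ be the whole output. The model is invariant under time shifts by $n$, so Fano's inequality gives $\hH(\mathbf M|\mathbf Y)\le N(1+nR'(S)P_e(\vd))$. Given $\mathbf M'$, the outputs outside $0\le t<(N+1)n$ are independent of the pair formed by $\mathbf M$ and the outputs inside. Writing $\vX_t$ for the inputs at time $t$, we get
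\[
\I(\mathbf M\wedge\mathbf Y)\le\I(\mathbf M\wedge\mathbf Y|\mathbf M')\le\sum_{t=0}^{(N+1)n-1}\bigl[\hH(Y_t|\vX_{S^c,t})-\hH(Y_t|\vX_t)\bigr]=(N+1)nF_S(\vp,\vd/n).
\]
Since $\hH(\mathbf M)=NnR'(S)$, the lemma follows as $N\to\infty$. $\blacksquare$

\medskip
The direct part uses a standard property of polymatroids, see Edmonds \cite{Edmonds}.

\begin{lemma}\label{cover}
Suppose that each $k\in[K]$ lies in at least $N_k$ of the sets $S_1,\dots,S_r$, and let $T_l=\{k:N_k\ge l\}$. Then $\sum_iI_{S_i}(\vq)\ge\sum_{l\ge1}I_{T_l}(\vq)$.
\end{lemma}
\emph{Proof:}
Assume $N_1\ge\dots\ge N_K$ and put $\rho_k=\I(X_k\wedge Y|X_{k+1},\dots,X_K)$. By the chain rule and the independence of the inputs, $I_S(\vq)\ge\sum_{k\in S}\rho_k$, with equality when $S$ is an initial segment of $[K]$. So the left side is at least $\sum_kN_k\rho_k$, and the right side equals this sum. $\blacksquare$

\begin{lemma}\label{direct}
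Let $\vR\ge0$, $\delta>0$ and $L=2+\lceil2R([K])/\delta\rceil$. There is a $\xi>0$ with the following property. For all large $n$ and all $\vp\in\Pi_n$, there is a system with rates at least $R_k-4\delta$ and an uninformed $L$-block decoder such that $P_e(\vd)\le2^{-\xi n}$ for every $\vd$ in
\[
G=\bigl\{\vd\in\{0,\dots,n-1\}^K:\Lambda(\vR,\vp,\vd/n)\le\delta\bigr\}.
\]
\end{lemma}
\emph{Proof:}
All constants below depend only on $W$, $\vR$ and $\delta$. Keep $G$ fixed and mix each $p_k(t)$ with a small constant fraction of the uniform distribution. Then all input probabilities exceed a positive constant, and $\Lambda(\vR,\vp,\vd/n)\le2\delta$ on $G$ by the uniform continuity of $I_S$.

Let $A=\{k:R_k>4\delta\}$. Put $\mathcal M_k=\lfloor2^{n(R_k-3\delta)}\rfloor$ for $k\in A$ and $\mathcal M_k=1$ otherwise. Draw all symbols $x_{k,i}(m)$ independently, according to $p_k(i/n)$. The decoder uses the window $\Omega=\{-Ln,\dots,Ln-1\}$. Only blocks with $|j|\le L$ meet $\Omega$, and those with $|j|<L$ lie inside it.

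For a delay $\vd'$ and a time $t$, let $q_{k,t}=p_k((t+d'_k)/n)$ and $\vq_t=(q_{1,t},\dots,q_{K,t})$. For $S\neq\emptyset$ put
\[
\imath_{S,t}(\vx,y)=\log\frac{W(y|\vx)}{\sum_{\tilde\vx_S}W(y|\tilde\vx_S,\vx_{S^c})\prod_{k\in S}q_{k,t}(\tilde x_k)},
\]
with value $-\infty$ if $W(y|\vx)=0$, and put $\imath_{\emptyset,t}=0$. For any fixed $y$ and $\vx_{S^c}$,
\begin{equation}\label{meanone}
\sum_{\vx_S}2^{\imath_{S,t}(\vx,y)}\prod_{k\in S}q_{k,t}(x_k)\le1 .
\end{equation}

A candidate consists of a delay $\vd'\in G$ and an array of messages $m_{k,j}$, $k\in A$, $|j|\le L$, in which the entries of each sender are distinct. It determines hypothetical inputs $\vx'_t$ for $t\in\Omega$. For a set of blocks $J\subset A\times\{-L,\dots,L\}$, let $S(t)$ be the set of senders whose block at time $t$, under $\vd'$, belongs to $J$. The candidate passes test $J$ if
\begin{equation}\label{test}
\sum_{t\in\Omega}\imath_{S(t),t}(\vx'_t,Y_t)\ge\mu-\frac{n\delta}2,\qquad\text{where }\mu=\sum_{t\in\Omega}I_{S(t)}(\vq_t).
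\end{equation}
The decoder takes any candidate that passes all tests and outputs its entries $m_{k,0}$.

Let $N_k$ be the number of blocks $(k,j)\in J$ with $|j|<L$. Each of these blocks contains one time from every residue class modulo $n$, and $\vq_t$ is constant on such a class. Apply Lemma \ref{cover} to the sets $S(t)$ within each class, and sum over the classes. This gives
\begin{equation}\label{mu}
\mu\ge n\sum_{l\ge1}F_{T_l}(\vp,\vd'/n)\ge n\sum_kN_k(R_k-2\delta).
\end{equation}

Fix the true delay $\vd\in G$. Except with exponentially small probability, the true messages $M_{k,j}$, $|j|\le L$, are distinct for each $k\in A$. Condition on such messages. Call a block $(k,j)$ of a candidate new if $m_{k,j}$ is none of $M_{k,-L},\dots,M_{k,L}$. An error requires one of three events.

(i) \emph{The true candidate fails a test.} Cut $\Omega$ into $2L$ runs of $n$ consecutive times. Within a run, different times use different coordinates of the codebooks. So the terms on the left of (\ref{test}) are independent within a run. They are bounded and have means $I_{S(t)}(\vq_t)$. By Hoeffding's inequality, the probability that some run falls $n\delta/(4L)$ below its mean is exponentially small. The number of tests is constant.

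(ii) \emph{A candidate with a new block of index $-1$, $0$ or $1$ passes all tests.} Take the maximal interval of indices that contains this index and in which every index carries a new block. Let $J$ be the set of all new blocks with index in that interval. A block outside $J$ that overlaps a block of $J$ is not new. Hence test $J$ is specified by the entries in $J$ together with one of $O(n^K)$ choices of $\vd'$, of $J$, and of the overlapping entries.

Fix such a specification. The codewords of the entries in $J$ are independent of each other, and of the transmitted codewords and the outputs in $\Omega$. By (\ref{meanone}) and Markov's inequality the test is passed with probability at most $2^{-\mu+n\delta/2}$. Put $N=\sum_kN_k\ge1$, and sum over the choices of the entries in $J$, using (\ref{mu}). If $J$ has no block of index $\pm L$, the sum is at most $2^{-n\delta(N-1/2)}$. Otherwise there is a further factor of at most $2^{2nR([K])}$, but then $N\ge L-1$. By the choice of $L$, the sum is at most $2^{-n\delta/2}$ in both cases.

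(iii) \emph{A candidate with no new block of index $-1$, $0$ or $1$ passes all tests, and $m_{k,0}\ne M_{k,0}$ for some $k$.} Use $J=\{(k,0)\}$. This test has $O(n^K)$ possible specifications; fix one. We have $m_{k,0}=M_{k,j}$ for exactly one $j\neq0$ with $|j|\le L$. Let $(z_0,\dots,z_{n-1})$ be the codeword of this message, and condition on all other codewords.

At time $t\in B_{k,0}(\vd')$ the test uses $z_{t+d'_k}$, while $Y_t$ depends on this codeword at most through $z_{t+d_k-jn}$. The difference $d'_k-d_k+jn$ of the two subscripts is not zero. If it is positive, then $z_{t+d'_k}$ is independent of the collection formed by the earlier $z_i$ and the outputs in $\Omega$ up to and including $Y_t$. Apply (\ref{meanone}) to one time after another, from the last to the first. This shows that the product of the factors $2^{\imath_{\{k\},t}(\vx'_t,Y_t)}$ has mean at most $1$. If the difference is negative, proceed from the first time to the last. (This is Gray's technique.) By (\ref{mu}) the test is passed with probability at most $2^{-n(R_k-5\delta/2)}\le2^{-n\delta}$.

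So the mean of $\sum_{\vd\in G}P_e(\vd)$ over the codebooks is exponentially small, and some codebook system is as required. $\blacksquare$

\medskip
\emph{Proof of Theorem \ref{general}:}
For a system with rates at least $R_k-\delta$, Lemma \ref{converse} gives
\[
\Lambda(\vR,\vp,\vd/n)\le K\delta+R([K])P_e(\vd)+\tfrac1n .
\]
Taking the expectation or the maximum proves necessity. For maximal error, sufficiency is immediate from Lemma \ref{direct}. For average error use in addition $\Pr\{\vD(n)\notin G\}\le\delta^{-1}\EE\Lambda(\vR,\vp,\vD(n)/n)$. $\blacksquare$

\section{Delays proportional to the blocklength}
A limit in $n$ is unavoidable in Theorem \ref{general}, because the distributions of $\vD(n)$ for different $n$ may be unrelated. It disappears when the delays scale with the blocklength. Let $\vDel$ be a random vector in $\TT^K$ with support $E$, and let $\vD(n)=\lfloor n\vDel\rfloor$ coordinate-wise. Put $\mathbf 1=(1,\dots,1)$ and
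\begin{equation}\label{CE}
C(E)=\text{the closure of }\ \bigcup_{\vp}\ \bigcap_{\vu\in E}\cR(\vp,\vu),
\end{equation}
where the union is over all profiles.

\begin{Thm}\label{circle}
(a) The set $C(E)$ is achievable in each version of the model.

(b) Suppose that $\vDel+s\mathbf 1$ has the same distribution as $\vDel$ for all $s\in\TT$. Then for either decoder the capacity region is $C(E)$ for maximal error, and it is $\{\vR\ge0:\inf_\vp\EE\Lambda(\vR,\vp,\vDel)=0\}$ for average error.

(c) Suppose that the senders are divided into $r$ groups, that $\Delta_k=\Theta_j$ for the senders $k$ of group $j$, and that $(\Theta_1,\dots,\Theta_r)$ has a density. Then the capacity region is $C(E)$ in each version. If $r=K$, the union in (\ref{CE}) is already closed.
\end{Thm}

\begin{Rem}
The hypothesis of (b) says that the phase of the receiver's clock is uniform. It puts no restriction on the relative delays of the senders.
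\end{Rem}

We need three elementary facts. Let $|\cdot|$ be the Euclidean norm, $\|\cdot\|$ the $L^2(\TT)$ norm, and $\tau_up(t)=p(t+u)$. By the continuity of entropy, $|I_S(\vq)-I_S(\vq')|\le\omega(\sum_k|q_k-q_k'|)$ for a concave non-decreasing function $\omega$ that depends only on the alphabets and satisfies $\omega(x)=O(x\log\frac1x)$ as $x\to0$. Jensen's inequality gives
\begin{equation}\label{cont}
|F_S(\vp,\vu)-F_S(\vp',\vu')|\le\omega\Bigl(\sum_k\|\tau_{u_k}p_k-\tau_{u'_k}p'_k\|\Bigr).
\end{equation}
So $F_S(\vp,\cdot)$ is continuous. Moreover, if $\vp^{[n]}\in\Pi_n$ is obtained by averaging $\vp$ over each cell, then $F_S(\vp^{[n]},\cdot)\to F_S(\vp,\cdot)$ uniformly.

Second, the substitution $t=(i+v)/n$ shows that
\begin{equation}\label{interp}
F_S(\vp,\vu)=\int_0^1F_S\bigl(\vp,\lfloor n\vu+v\mathbf 1\rfloor/n\bigr)\,dv\qquad\text{for }\vp\in\Pi_n .
\end{equation}

Third, as $F_S$ is non-decreasing in $S$,
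\begin{equation}\label{backoff}
\Lambda(\vR,\vp,\vu)\le\eps\quad\text{implies}\quad\bigl(\max(R_k-\eps,0)\bigr)_{k\in[K]}\in\cR(\vp,\vu).
\end{equation}
Hence $\vR\in C(E)$ if and only if $\inf_\vp\max_{\vu\in E}\Lambda(\vR,\vp,\vu)=0$.

\medskip
\emph{Proof of Theorem \ref{circle}:}
(a) Each possible value of $\vD(n)/n$ is coordinate-wise within $1/n$ of a point of $E$. Apply Theorem \ref{general} with the profiles $\vp^{[n]}$. The same profiles give the direct part for average error in (b).

(b) For $\vp\in\Pi_n$, formula (\ref{interp}) implies
\begin{equation}\label{dither}
\Lambda(\vR,\vp,\vDel)\le\int_0^1\Lambda\bigl(\vR,\vp,\lfloor n(\vDel+\tfrac vn\mathbf 1)\rfloor/n\bigr)\,dv .
\end{equation}
For each $v$ the last argument is distributed as $\vD(n)/n$. Take the expectation, respectively the essential supremum. By continuity the essential supremum of the left side is its maximum on $E$. Both converses now follow from Theorem \ref{general}.

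(c) Let $\vR$ satisfy (\ref{criterion}), and let $\varphi$ be the density. Translation is continuous in $L^1$, so the variation distance between $\vDel$ and $\vDel+\frac vn\mathbf 1$ tends to $0$ uniformly in $v$. By (\ref{dither}) there are profiles $\vp^\nu$, $\nu=1,2,\dots$, with $\EE\Lambda(\vR,\vp^\nu,\vDel)\to0$. We may assume that they converge weak* in $L^\infty$ to a profile $\vp^\infty$.

Fix $\eps>0$ and put $\eps'=\omega(K\eps)$. Round the values of each $p_k^\nu$ to a finite $\eps$-net. The rounded distributions of the senders in group $j$ form an element of a finite set $\mathcal Z_j$. Let $\lambda^\nu_j(z|t)$ be $1$ if this element equals $z$ at the point $t$, and $0$ otherwise. Along a subsequence these functions converge weak* to stochastic kernels $\lambda_j(z|t)$. For any such family of kernels define the continuous function
\[
H_S(\lambda,\vartheta)=\sum_{z_1,\dots,z_r}I_S(z_1,\dots,z_r)\int_\TT\prod_{j=1}^r\lambda_j(z_j|t+\vartheta_j)\,dt,\qquad\vartheta\in\TT^r .
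\]
For fixed $t$, the products $\prod_j\lambda_j^\nu(z_j|t+\vartheta_j)$ converge weak* in $L^\infty(\TT^r)$ to the product of the limits. Indeed, they are uniformly bounded, so it suffices to test them against product functions. By dominated convergence, $H_S(\lambda^\nu,\cdot)\to H_S(\lambda,\cdot)$ weak*. Let $U$ be the open set on which $H_S(\lambda,\cdot)<R(S)-\eps'$. Then
\[
\int_U\bigl(R(S)-\eps'-H_S(\lambda^\nu,\vartheta)\bigr)\varphi(\vartheta)\,d\vartheta\le\EE\Lambda(\vR,\vp^\nu,\vDel)\to0 .
\]
Passing to the limit shows that $U$ has probability $0$. Therefore
\begin{equation}\label{Hbound}
H_S(\lambda,\cdot)\ge R(S)-\eps'\quad\text{on the support of }(\Theta_1,\dots,\Theta_r).
\end{equation}

It remains to replace $\lambda$ by a profile. For large $m$, the cell averages $\lambda^{[m]}$ satisfy $|H_S(\lambda^{[m]},\cdot)-H_S(\lambda,\cdot)|\le\eps$ everywhere. Form a random $\vp\in\Pi_m$ by drawing the distributions of group $j$ on cell $i$ from $\lambda_j^{[m]}(\cdot|i/m)$, independently for all $i$ and $j$. Regard $F_S(\vp,\cdot)$ as a function of $\vartheta$. At each of the $m^r$ points whose coordinates are multiples of $1/m$, it is an average of $m$ independent bounded variables, and its mean is $H_S(\lambda^{[m]},\vartheta)$. By Hoeffding's inequality, for large $m$ some $\vp$ is within $\eps$ of these means at all these points and for all $S$. Formula (\ref{interp}) holds for $H_S(\lambda^{[m]},\cdot)$ as well, so the estimate extends to all $\vartheta$. Thus $\Lambda(\vR,\vp,\cdot)\le\eps'+2\eps$ on $E$, which proves $\vR\in C(E)$.

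Finally let $r=K$. The profile $\bar p_k(t)=\sum_zz\,\lambda_k(z|t)$ is the weak* limit of the rounded profiles, so $\|\bar p_k-p_k^\infty\|\le\eps$. Concavity in each argument gives $F_S(\bar\vp,\cdot)\ge H_S(\lambda,\cdot)$. By (\ref{cont}) and (\ref{Hbound}), $\Lambda(\vR,\vp^\infty,\cdot)\le2\eps'$ on $E$. Since $\vp^\infty$ does not depend on $\eps$, we have $\vR\in\cR(\vp^\infty,\vu)$ for all $\vu\in E$. $\blacksquare$

\medskip
The known regions for synchronized groups are the case of constant density.

\begin{Cor}[\cite{FK,FK2}]\label{groups}
In the partly asynchronous case (Example \ref{exgroups}) the capacity region is the closure of the set of $\vR\ge0$ that satisfy
\[
R(S)\le\I(\vX_S\wedge Y|\vX_{S^c},Q_1,\dots,Q_r),\qquad S\subset[K],
\]
for some independent $Q_1,\dots,Q_r$ with finitely many values. Here the inputs are conditionally independent, and their conditional distributions in group $j$ depend only on $Q_j$. If group $j$ has one member, $Q_j$ may be omitted.
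\end{Cor}
\emph{Proof:}
Averaging the inequalities of $\cR(\vp,\vu)$ over $\vu\in E$ gives these bounds with $Q_j$ uniform on $\TT$, and rounding the profile makes the $Q_j$ finite-valued. Conversely, the right side is $H_S(\lambda,\vartheta)$ for kernels that do not depend on $t$, and the random choice above applies. The last claim follows from concavity. $\blacksquare$

\medskip
For the groups $\{1,2\}$ and $\{3\}$ this is, by \cite[Lemma 2]{FK}, the region in the main theorem of \cite{FK}. For $r=K$ it is $C$.

\section{Delays bounded by a fraction of the blocklength}
Put
\[
C_\alpha=\bigcup_\vp\ \bigcap_{\vu\in[0,\alpha]^K}\cR(\vp,\vu),\qquad
C_\alpha^{(m)}=\bigcup_{\vp\in\Pi_m}\ \bigcap_{\vd\in\{0,\dots,\lceil\alpha m\rceil\}^K}\cR(\vp,\vd/m).
\]
The second set involves finitely many inequalities and a time sharing variable with $m$ values.

\begin{Thm}\label{alpha}
In the $\alpha$-bounded case (Example \ref{exalpha}) the capacity region is $C_\alpha$ in each version of the model. If $\alpha\ge1-1/K$, then $C_\alpha=C$. For $m\ge\max(16,\alpha^{-2})$, the set $C^{(m)}_\alpha$ is contained in $C_\alpha$, and every point of $C_\alpha$ is within
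\[
O\bigl(\log\log m/\sqrt{\log m}\bigr)
\]
of $C_\alpha^{(m)}$. The implied constant depends only on the alphabets.
\end{Thm}
\emph{Proof:}
Let $\vDel$ be uniform on $E=[0,\alpha]^K$. All possible values of $\vD(n)/n$ lie in $E$, so achievability follows as in Theorem \ref{circle}(a). The variation distance between $\vD(n)$ and $\lfloor n\vDel\rfloor$ tends to $0$, so Theorem \ref{circle}(c) gives the converse for average error, and hence for all versions.

Any $K$ points of $\TT$ lie in an arc of length $1-1/K$. So for $\alpha\ge1-1/K$ the intersection in $C_\alpha$ is in effect over all of $\TT^K$, and Corollary \ref{groups} applies.

The inclusion $C_\alpha^{(m)}\subset C_\alpha$ follows from (\ref{interp}). Let $\vR\in C_\alpha$, with profile $\vp$. For $0<w\le\alpha$ put $p_k^w(t)=\frac1w\int_0^wp_k(t+s)\,ds$. Concavity in each argument gives
\begin{equation}\label{smooth}
F_S(\vp^w,\vu)\ge R(S)\qquad\text{for }\vu\in[0,\alpha-w]^K .
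\end{equation}
We choose $w$ by the usual pigeonhole argument over scales. For $|x|\le w$, Parseval's identity gives
\[
\sum_k\|\tau_xp_k^w-p_k^w\|^2=\sum_k\sum_{l\ne0}|\hat p_k(l)|^2\,\frac{\sin^2\pi lw}{(\pi lw)^2}\,4\sin^2\pi lx\le e(w)^2,
\]
where
\[
e(w)^2=4\sum_k\sum_{l\neq0}|\hat p_k(l)|^2\min\{(\pi lw)^2,(\pi lw)^{-2}\}.
\]
As $w$ runs over the powers of $2$, the minima sum to at most $8/3$ for each $l$. Hence the numbers $e(w)^2$ sum to at most $11K$. So there is a $w\in[1/m,1/\sqrt m]$ with $e(w)^2\le11K/\lfloor\frac12\log m\rfloor$.

Let $\vp'\in\Pi_m$ be the cell average of $\vp^w$. Then
\[
\|p_k'-p_k^w\|^2\le\frac m2\int_{-1/m}^{1/m}\|\tau_xp^w_k-p_k^w\|^2dx\le e(w)^2 .
\]
For $\vd\in\{0,\dots,\lceil\alpha m\rceil\}^K$ there is a $\vu\in[0,\alpha-w]^K$ with $|d_k/m-u_k|\le2w$ for all $k$. Thus $\|\tau_{d_k/m}p'_k-\tau_{u_k}p_k^w\|\le3e(w)$. By (\ref{cont}) and (\ref{smooth}), $\Lambda(\vR,\vp',\vd/m)\le\omega(3Ke(w))$, and (\ref{backoff}) completes the proof. $\blacksquare$

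\section{Non-existence of a finite-letter formula in the two-senders case}
For $K=2$ and $\alpha\ge\frac12$ we have $C_\alpha=C$. This section shows that for every smaller $\alpha$ no comparable formula exists.

\begin{Def}
A set of rate vectors has a finite-letter characterization if it is definable in the real exponential field. That is, it is described by a finite formula built from real variables and real constants by $+$, $\cdot$, $\exp$, $=$, $<$, logical connectives, and quantifiers over real variables.
\end{Def}

Entropies of random variables with fixed finite alphabets are definable functions of their joint distribution. So the definition covers every region given by finitely many information inequalities, with a fixed number of channel uses and finitely many auxiliary variables of bounded cardinality. Unions and intersections over the distributions, closures and convex hulls are allowed, and the formula may depend on the channel and on $\alpha$. We use Wilkie's theorem \cite{Wilkie}: \emph{every subset of $\mathbb R$ definable in the real exponential field is a finite union of points and intervals.}

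Let $0<\alpha<\frac12$, and put $\gamma=2\alpha$ and $\sigma=\min(\gamma,1-\gamma)$. Fix $\theta$ with $1-\sigma/300\le\theta<1$.

\begin{Exa}\label{channel}
The input $X_k=(V_k,Z_k)\in\{0,1\}^2$ of sender $k=1,2$ consists of a mode bit $V_k$ and a data bit $Z_k$. The output is the pair of bits obtained by passing $Z_1$ and $Z_2$ through binary symmetric channels that are independent given the inputs. The capacities of these two channels are set by the mode bits, and equal
\[
\tfrac12(1+V_1V_2-\theta V_1)\qquad\text{and}\qquad1-V_2 .
\]
\end{Exa}

For $\theta\gamma<\beta\le\gamma$ put
\[
\Phi(\beta)=\frac{(\beta-\theta\gamma)^2}{4\theta\beta},\qquad\vR(\beta)=\Bigl(\frac{1+\Phi(\beta)}2,\ 1-\beta\Bigr).
\]
The function $\Phi$ is positive and strictly increasing, and the points $\vR(\beta)$ form an arc of a hyperbola.

\begin{Thm}\label{nofinite}
For the channel of Example \ref{channel}, the set of $\beta\in(\theta\gamma,\gamma]$ with $\vR(\beta)\in C_\alpha$ is countably infinite. Consequently $C_\alpha$ has no finite-letter characterization.
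\end{Thm}

\begin{Rem}
In particular, for this channel $C_\alpha$ lies strictly between $C$ and its convex hull, and differs from every $C_\alpha^{(m)}$.
\end{Rem}

The proof rests on the following inequality, proved in Appendix A. Related extremal problems, for the autocorrelation of one function, were studied by Barnard and Steinerberger \cite{BS}. For measurable $f,g:\TT\to[0,1]$ write
\[
a=\int f,\qquad b=\int g,\qquad c=\min_{0\le u\le\gamma}(f*g)(u).
\]
Note that $f*g$ is continuous and $c\le\min(a,b)$.

\begin{lemma}\label{conv}
If $c\ge\theta a>0$ and $b\le\gamma$, then $ab\ge c(\gamma+c)$. In case of equality, $a/c$ or $b/c$ is rational.
\end{lemma}

\emph{Proof of Theorem \ref{nofinite}:}
The difference $u_1-u_2$ ranges over an arc of length $\gamma$. After rotating $p_1$, we may therefore take the intersection in $C_\alpha$ over $\vu=(u,0)$, $0\le u\le\gamma$. For independent inputs,
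\[
\hH(Y|X_1,X_2)=1-\tfrac12\EE(1+V_1V_2-\theta V_1)+\EE V_2,\qquad\hH(Y|X_2)\le1+\EE V_2,\qquad\hH(Y)\le2 .
\]
Given a profile, let $f(t)$ be the probability of $V_1=1$ under $p_1(t)$, and let $g(t)$ be that of $V_2=1$ under $p_2(-t)$. Then
\begin{equation}\label{bilinear}
F_{\{1\}}\le\tfrac12\bigl(1+(f*g)(u)-\theta a\bigr),\qquad F_{\{1,2\}}\le\tfrac12\bigl(1+(f*g)(u)-\theta a\bigr)+1-b .
\end{equation}
If the data bits are uniform and independent of the mode bits, both bounds are equalities and $F_{\{2\}}\ge F_{\{1,2\}}-F_{\{1\}}=1-b$. Hence for all $f$ and $g$
\begin{equation}\label{corner}
\bigl(\tfrac12(1+c-\theta a),\ 1-b\bigr)\in C_\alpha .
\end{equation}

\emph{The set is infinite.} For a large integer $m$ put
\[
c=\frac{\theta\gamma}{m-2\theta},\qquad a=\frac{\gamma+c}m,\qquad\beta_m=mc .
\]
Then $\theta\gamma<\beta_m\le\gamma$, $c<a$ and $\gamma+2c<1$. Let $f$ be the indicator of $[0,a]$, and let $g$ be the indicator of the union of the disjoint arcs $[ja-c,ja]$, $0\le j<m$. Then $b=\beta_m$, and $f*g=1_{[0,ma]}*1_{[-c,0]}$ equals $c$ on $[0,\gamma]$. Also $c-\theta a=\theta c/m=\Phi(\beta_m)$. So $\vR(\beta_m)\in C_\alpha$ by (\ref{corner}), and the numbers $\beta_m$ are distinct.

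\emph{The set is countable.} Suppose first that $f$ and $g$ satisfy $c>\theta a$ and $b\le\gamma$. Lemma \ref{conv} gives
\begin{equation}\label{Phi}
c-\theta a\le\frac{c(b-\theta\gamma)-\theta c^2}{b}\le\Phi(b),
\end{equation}
where the first inequality forces $b>\theta\gamma$. If $c-\theta a=\Phi(b)$, then $ab=c(\gamma+c)$ and $c=(b-\theta\gamma)/(2\theta)$, so that
\begin{equation}\label{ratios}
\frac ac=\frac{b+\theta\gamma}{2\theta b},\qquad\frac bc=\frac{2\theta b}{b-\theta\gamma}.
\end{equation}

Now let $\vR(\beta)\in C_\alpha$. By (\ref{bilinear}) there are $f$ and $g$ with
\[
c-\theta a\ge\Phi(\beta)\qquad\text{and}\qquad c-\theta a\ge\Phi(\beta)+2(b-\beta).
\]
If $b>\beta$, replace $g$ by $(\beta/b)g$. This lowers $c$ by at most $b-\beta$. The new pair has $b=\beta$ and $c-\theta a>\Phi(\beta)$, contrary to (\ref{Phi}). So $b\le\beta$, and (\ref{Phi}) gives $\Phi(\beta)\le c-\theta a\le\Phi(b)$. Thus $b=\beta$ and equality holds. By Lemma \ref{conv} one of the ratios (\ref{ratios}) is rational. Both are injective functions of $b$, so only countably many $\beta$ are possible.

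If $C_\alpha$ were definable, this set of $\beta$ would be definable too, which contradicts Wilkie's theorem. $\blacksquare$

\begin{Rem}
Theorem \ref{nofinite} does not depend on a long decoding window. At the points $\vR(\beta_m)$ the mode bits are deterministic, so a delay $\vd'$ determines the binary symmetric channels used by sender $k$. Let the receiver search for a possible $\vd'$ and a message of sender $k$ whose information density for these channels, summed over $B_{k,0}(\vd')$, is at least $n(R_k-\delta)$. With uniform random data bits, the true pair passes by Hoeffding's inequality. A pair with a wrong message passes with probability at most $2^{-n(R_k-\delta)}$, as in cases (ii) and (iii) of Lemma \ref{direct}. So these points are achievable even if the decoder sees only the times that the blocks of index $0$ can occupy. The capacity region for such decoders is contained in $C_\alpha$, hence it has no finite-letter characterization either.
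\end{Rem}

\section{Summary}
For every delay system, the capacity region of the AMAC is attained by independent inputs whose distributions vary along the block, and it does not matter whether the receiver knows the delays. For delays bounded by $\alpha n$ the region is given by time sharing on a circle and can be approximated with an explicit error bound. For two senders it has a finite-letter characterization for all channels exactly when $\alpha\ge\frac12$. We have not decided the corresponding question for $K\ge3$ and $\frac12\le\alpha<1-1/K$. Nor have we determined the capacity region for a decoding window of fixed length, which can be smaller.

\section{Appendix A - Proof of Lemma \ref{conv}}
Put $\eps=1-\theta\le\sigma/300$, $A=[0,\gamma]$ and $h=f*g$. The Lebesgue measure of a set $T$ is denoted by $|T|$.

\emph{Localization.} Let $\ell(s)=\int_{\TT\setminus A}g(x-s)\,dx$. Then
\begin{equation}\label{leak}
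\int f\ell=\int_{\TT\setminus A}h\le ab-c\gamma\le\eps a .
\end{equation}
Since $\int_Ah\ge\theta\gamma a$, there is an $s$ with $\int_Ag(x-s)\,dx\ge\theta\gamma$. Rotating $f$ and $g$ in opposite directions, we may assume that $s=0$. Then $\int_A(1-g)\le\eps$, and so for $|s|\le\frac12$
\begin{equation}\label{ell}
\ell(s)\ge|A\setminus(A-s)|-\eps=\min(|s|,\sigma)-\eps .
\end{equation}
With (\ref{leak}) this gives $\int f(s)\min(|s|,\sigma)\,ds\le2\eps a$. Hence at least half of the mass of $f$ lies in $[-4\eps,4\eps]$. As $f\le1$, we get $c\le a\le16\eps$.

\emph{The inequality.} Let $f_0=f\cdot1_{[-\sigma/8,\sigma/8]}$, $\eta=\int(f-f_0)$, $h_0=f_0*g$ and $\tilde g(s)=g(-s)$. Then $h_0\ge c-\eta$ on $A$. The function $f_0\tilde g$ has integral $h_0(0)$ and is supported in an interval of length $\sigma/4$. Therefore
\begin{equation}\label{ramp}
\int_{-\sigma/4}^0h_0=\iint_{s<s'<s+\sigma/4}f_0(s)\tilde g(s')\ge\iint_{s<s'}f_0(s)\tilde g(s)f_0(s')\tilde g(s')=\tfrac12h_0(0)^2 .
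\end{equation}
Replacing $f(s)$ by $f(-s)$ and $g(x)$ by $g(\gamma-x)$ reflects $h$ about $\gamma/2$. So likewise $\int_\gamma^{\gamma+\sigma/4}h_0\ge\frac12h_0(\gamma)^2$. The two arcs of integration are disjoint and lie outside $A$, apart from endpoints. Using (\ref{ell}) for $f-f_0$, we obtain
\[
ab-c\gamma\ge\int_{\TT\setminus A}h_0+\int(f-f_0)\ell\ge c^2-2c\eta+\eta\Bigl(\frac\sigma8-\eps\Bigr)\ge c^2+\eta\Bigl(\frac\sigma8-33\eps\Bigr).
\]
The last bracket is positive, which proves $ab\ge c(\gamma+c)$.

\emph{The structure in case of equality.} Now $\eta=0$, $h=c$ on $A$, $h=0$ outside $[-\sigma/4,\gamma+\sigma/4]$, and (\ref{ramp}) and its reflection are equalities. The support of $h$ is the sum of the supports of $f$ and $g$, so $g$ vanishes outside $[-3\sigma/8,\gamma+3\sigma/8]$. Since $\gamma+\sigma\le1$, we may regard $f$, $g$ and $h=f*g$ as compactly supported functions on $\mathbb R$. Null sets are ignored below.

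Let $s_0$ and $s_3$ be the least and greatest points of the support of $f$, and let $s_1$ be the greatest point of the support of $\tilde g$. Equality in (\ref{ramp}) means that $\tilde g(s)=f(s')=1$ for almost all $s<s'$ with $f(s)\tilde g(s')>0$. So on $(s_0,s_1)$, $f>0$ implies $\tilde g=1$, and $\tilde g>0$ implies $f=1$. Thus $f=\tilde g=1_T$ on this interval, for a set $T\subset(s_0,s_1)$ with $|T|=h(0)=c$. The formula $h(x)=\int f(s)\tilde g(s-x)\,ds$ gives
\[
h(x)=|T\cap(T+x)|\quad\text{for }x\le0,\qquad c=h(x)\le|T\cap(T+x)|+2x\quad\text{for }0<x\le\gamma .
\]
By the second relation, $\int|1_T-1_{T+x}|\le4x$ for small $x>0$. Hence $1_T$ has bounded variation, and $T$ is a finite union of intervals.

By reflection, $f=1_{T'}$ on an interval $(s_2,s_3)$, where $T'\subset(s_2,s_3)$ is a finite union of intervals, $|T'|=c$, and $h(\gamma+x)=|T'\cap(T'+x)|$ for $x\ge0$. Since $a\le c/\theta<2c$, we have $s_2<s_1$. Therefore $f=1_{T\cup T'}$.

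Call a function simple if it is a finite integer combination of indicators of bounded intervals. We have shown that $f$ and $h'$ are simple. The distributional derivative of $f$ is $\delta_{s_0}-\delta_{s_0}*\nu$, where $\nu$ is a finite integer combination of point masses at positive points. From $f'*g=h'$ we get $g=g_0+\nu*g$ with $g_0=h'(\cdot+s_0)$. Iterating,
\[
g=\sum_{i<N}\nu^{*i}*g_0+\nu^{*N}*g .
\]
For large $N$ the last term vanishes on an interval that contains the support of $g$. So $g$ is simple as well.

\emph{Rationality.} We follow the additive function proof of Dehn's theorem on dissections of rectangles \cite{Dehn}. Let $\psi:\mathbb R\to\mathbb R$ be $\mathbb Q$-linear. If $\phi$ is simple, then $\phi'$ is a finite integer combination of point masses, its total mass is $0$, and $\int\psi\,d\phi'=-\psi(\int\phi)$. Expanding $\psi(x+y)^2$, we find for simple $\phi_1$ and $\phi_2$ that
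\begin{equation}\label{dehn}
\int\psi^2\,d(\phi_1*\phi_2)''=2\,\psi\Bigl(\int\phi_1\Bigr)\psi\Bigl(\int\phi_2\Bigr).
\end{equation}
In particular $\int\psi^2dh''=2\psi(a)\psi(b)$.

We compute this integral a second time. On $(-\infty,0]$, $h$ equals the even function $1_T*1_{-T}$. As $\psi^2$ is even and $\psi(0)=0$, (\ref{dehn}) shows that the atoms of $h''$ in $(-\infty,0]$ contribute $\psi(c)^2$. There are no atoms in $(0,\gamma)$. Let the remaining atoms have integer weights $e_i$ and positions $\gamma+x_i$ with $x_i\ge0$. Since $h$ passes from the constant $c$ to the constant $0$, we have $\sum e_i=0$ and $\sum e_ix_i=c$. The argument used for $T$, applied to $T'$, gives $\sum e_i\psi(x_i)^2=\psi(c)^2$. So these atoms contribute $2\psi(\gamma)\psi(c)+\psi(c)^2$. Altogether,
\[
\psi(a)\psi(b)=\psi(c)\psi(\gamma+c).
\]
If $a/c$ and $b/c$ were both irrational, $a$ and $b$ would be non-zero in the $\mathbb Q$-vector space $\mathbb R/\mathbb Qc$. Then some $\psi$ would have $\psi(c)=0$ and $\psi(a)\psi(b)\ne0$, a contradiction. $\blacksquare$

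\section{Appendix B - The length of the decoding window}
\begin{Prop}
There are a channel, a delay system satisfying the hypotheses of Theorem \ref{circle}(b) and (c), and a point of the capacity region that is not achievable with maximal error if $L$ in Definition \ref{defcap} must be independent of $\delta$.
\end{Prop}
\emph{Proof:}
Take twelve senders with binary inputs. Two main senders have inputs $X_1$, $X_2$. For each $e=1,2$, five auxiliary senders have inputs $U_e,V_e,Z_e,Z'_e,Z''_e$. The output consists of
\[
U_e,\quad V_e,\quad U_eZ_e,\quad V_eZ'_e,\quad(1-U_eV_e)Z''_e\qquad(e=1,2)
\]
and a bit $Y^*$. This bit is $X_1$ if $U_1=U_2=1$, it is $X_2$ if $U_1=U_2=0$, and it is $X_1+X_2\bmod2$ otherwise. Let $\vDel$ be uniform on the set $E$ where $\Delta_{U_e}-\Delta_{V_e}\in[0,\frac14]$ for $e=1,2$. Let $\vR$ assign the rate $\frac12$ to each main sender and the rates $0,0,\frac12,\frac14,1$ to $U_e,V_e,Z_e,Z_e',Z_e''$.

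Consider the profile in which $U_e$ and $V_e$ are the indicators of $[\frac12,1)$ and $[0,\frac14)$, and all other inputs are uniform. For $\vu\in E$ the values of $F_S$ for $Z_e,Z'_e,Z''_e$ are $\frac12,\frac14,1$. The value is at least $\frac12$ for each main sender, and $1$ for the two together. These contributions add, so $\vR\in C(E)$.

Suppose that with a fixed $L$ there are systems with $n\to\infty$, maximal error tending to $0$, and rates at least $R_k-o(1)$. Fix $e$, and let $f_n$ and $g_n$ be the probabilities of $U_e=1$ and $V_e=1$ in the profile of Lemma \ref{converse}. That lemma, applied to $Z_e,Z'_e,Z''_e$, and (\ref{interp}) give
\[
\int f_n\ge\tfrac12-o(1),\qquad\int g_n\ge\tfrac14-o(1),\qquad\max_{0\le u\le1/4}\int f_n(t+u)g_n(t)\,dt=o(1).
\]
Pass to a subsequence with weak* limits $f$ and $g$, and let $T$ be the support of $g$. Then $|T|\ge\frac14$, and $f(s)g(t)$ integrates to $0$ over $s-t\in[0,\frac14]$. So $f$ vanishes on $T+(0,\frac14)$, and this set has measure at most $\frac12$. Its measure is $|T|+\sum_i\min(l_i,\frac14)$, where the $l_i$ are the lengths of the complementary arcs of $T$. Hence some $l_i$ exceeds $\frac14$, there is no other complementary arc, and $|T|=\frac14$. It follows that $f$ is the indicator of a half circle. Since $0\le f_n\le1$, also $f_n\to f$ in $L^1$.

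The delays of $X_1,X_2,U_1,U_2$ can take any values. We can therefore make each $U_e$ agree with any prescribed shift of the periodic pattern of $\lfloor n/2\rfloor$ ones followed by $\lceil n/2\rceil$ zeros, except at an expected number $o(n)$ of times in the window. Let $\tilde{\mathbf Y}$ be the sequence that $Y^*$ would be in the window if the agreement were exact. It determines the actual sequence up to $o(n)$ bits of conditional entropy. The rest of the output is a function of the auxiliary messages, which are independent of the main ones. Fano's inequality now gives
\[
\hH(M_{k,0}|\tilde{\mathbf Y})=o(n),\qquad k=1,2 .
\]

First choose equal patterns, placed so that $\tilde{\mathbf Y}$ shows exactly the first half, or exactly the second half, of each codeword of main sender $k$. This shows that either half of a codeword determines its message up to $o(n)$ bits.

Next choose complementary patterns, and give the main senders the delays $0$ and $\lfloor n/2\rfloor$. Up to a bounded number of symbols, $\tilde{\mathbf Y}$ is now the sum modulo $2$ of the two main inputs. The window contains a chain of $4L+1$ blocks, alternately of the two senders, in which neighbours overlap in half a block and the two extreme blocks are half inside. Given $\tilde{\mathbf Y}$, each message in the chain reveals half of each neighbouring codeword, and thus determines the neighbouring messages up to $o(n)$ bits. Starting from $M_{1,0}$, all $4L+1$ messages are determined by $\tilde{\mathbf Y}$ up to $o(n)$ bits. Hence
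\[
(4L+1)\frac n2\le\hH(\tilde{\mathbf Y})+o(n)\le2Ln+o(n),
\]
which is false for large $n$. $\blacksquare$

\end{document}
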